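\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\gen{\mathsf{g}}

\title{Regluing of discs on Riemann surfaces\\ and integrability of the universal Whitham hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odesskii proved that the universal Whitham hierarchy is integrable by hydrodynamic reductions. We give a simpler proof, which is the same for all genera and all orders of poles. We construct the general solution of the relevant Gibbons--Tsarev system by regluing disjoint discs on a Riemann surface, so no compatibility conditions have to be verified. The equation for the potentials follows from a comparison of singularities and periods. The commutation relations and variational formulas on which the original proof rests become corollaries.
\end{abstract}

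\tableofcontents

\section{Introduction}

Many dispersionless integrable equations arise as the compatibility conditions of a system
\begin{equation}\label{psi}
\frac{\partial\psi}{\partial t_A}=h_A(z,v),\qquad A=1,\dots,N,
\end{equation}
from which the parameter $z$ is to be eliminated. The unknown fields $v=(v_1,v_2,\dots)$ depend on the times $t_A$, and the given functions $h_A$ are called potentials. In Krichever's universal Whitham hierarchy \cite{Kr} the fields are moduli of a punctured Riemann surface and the potentials are Abelian integrals on it.

A quasilinear system is called integrable by hydrodynamic reductions \cite{FK,OS} if, for every $M$, it has sufficiently many reductions to commuting diagonal systems with $M$ unknowns $r_1,\dots,r_M$. These reductions are governed by an overdetermined system of PDEs, the Gibbons--Tsarev system. The main difficulty is to show that this system is compatible.

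Odesskii \cite{O} (see also \cite{O2}) proved that the universal Whitham hierarchy is integrable in this sense. He first establishes variational formulas for the prime form, the Abel map and the period matrix, and commutation relations for certain vector fields on the moduli space. From these he obtains what he calls an enhanced GT structure, translates it into a Gibbons--Tsarev system and applies a criterion of Odesskii and Sokolov. Poles of higher order require a limit in which punctures collide, and genera $0$ and $1$ are treated separately. Tuite and Welby \cite{TW} later derived variational and commutation formulas of this kind in the Schottky uniformization.

\textit{The main result of this paper is a direct proof that the universal Whitham hierarchy is integrable by hydrodynamic reductions in every genus and for all orders of poles, see Proposition 5.2.}

The proof rests on two observations. First, cut $M$ disjoint discs out of the surface and glue the $i$-th one back by the time $r_i$ flow of a vector field with one simple pole. The moduli of the new surface, together with the positions and residues of the poles, solve the Gibbons--Tsarev system, and every solution is obtained in this way. Second, let $X(p)$ be the infinitesimal regluing with pole at $p$. For any potential $h$ the Abelian integral $X(p)h$ has no singularity except a simple pole at $p$, and this forces
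$$X(p)h=h'(p)\lambda(p,z)$$
with $\lambda$ independent of $h$. These two facts give the reductions at once. The argument needs neither the prime form nor the period matrix, and it contains no limits and no division into cases. Its only geometric inputs are the local universal family of pointed surfaces and the classical existence theorem for Abelian integrals.

\textit{As corollaries we recover the commutation relations, the enhanced GT structure and the variational formulas of \cite{O}, see Propositions 3.2, 4.2 and 4.3.} The abstract correspondence between Gibbons--Tsarev systems and GT structures developed in \cite{O} is not needed, and we do not reprove it.

The tools are not new. Regluing a disc is Schiffer's variation \cite{SS,W}, and its infinitesimal form underlies the action of the Virasoro algebra on moduli spaces \cite{Ko,BS}. The closest precedent for our construction is due to Gibbons and Tsarev \cite{GT}, who described reductions of the Benney equations by half-planes with independently growing slits. Reductions of the genus zero Whitham hierarchy were studied through L\"owner equations in \cite{GMM,TT}. Comparing singularities and periods is a standard device of Whitham theory \cite{FFM,Kr}. Rotation coefficients given by the Bergman kernel, as in Section 5, are known for Hurwitz spaces \cite{KK}. The identities (\ref{comm}), (\ref{loew}), (\ref{enh}), (\ref{var}) and the normalization (\ref{norm}) are taken from \cite{O}. Our contribution is the route to them and to integrability.

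The paper is organized as follows. In Section 2 we describe the regluing and define $X(p)$. In Section 3 we solve the Gibbons--Tsarev system. In Section 4 we compute the action of $X(p)$ on Abelian integrals. In Section 5 we construct the reductions. The proof of integrability consists of Propositions 2.1, 3.1, 4.1, 5.1 and 5.2. The remaining statements serve to recover the explicit formulas of \cite{O}.

\section{Deformations of complex structures by regluing discs}

Fix a genus $\gen\geq0$, a number $n$ with $2\gen-2+n>0$, and integers $d_1,\dots,d_n\geq0$. A \textit{marked surface} is a compact Riemann surface of genus $\gen$ with distinct points $u_1,\dots,u_n$ and, for each $j$, a local coordinate $\kappa_j$ vanishing at $u_j$ and given modulo $\kappa_j^{d_j+1}$. For $d_j=0$ this jet carries no information.

All considerations are local on the moduli space. Let $\{\E_v\}$ be the local universal family of marked surfaces, with coordinates $v=(v_1,v_2,\dots)$ on its base. On the total space we use arbitrary charts of the form $(z,v)$, and we denote a point of $\E_v$ and its coordinate $z$ by the same letter. A prime means the derivative in the first argument, a variable written as a subscript means a partial derivative, and the argument $v$ is usually omitted.

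A \textit{field along} $\E_v$ is a meromorphic section over $\E_v$ of the tangent bundle of the total space whose projection $\eta$ to the base is constant. In a chart it reads $Y=\eta+\xi(z)\partial_z$. We call $Y$ \textit{admissible} if it is holomorphic at the marked points and
\begin{equation}\label{adm}
Y(\kappa_j)=O(\kappa_j^{d_j+1})\quad\text{at }u_j,\qquad j=1,\dots,n.
\end{equation}
This condition does not depend on the representative $\kappa_j(z,v)$ of the jet. It says that $Y$ preserves the marked points and the jets. We use two standard properties of the universal family.

\medskip
{\bf (U)} Given a holomorphic family of marked surfaces, any isomorphism of one of its fibers with some $\E_v$ extends uniquely, near this fiber, to a morphism of families. A morphism is a holomorphic map of total spaces that takes each fiber isomorphically, with its marking, onto a fiber.

\medskip
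{\bf (R)} An admissible field without poles is zero.

\medskip
When all $d_j=0$, property (U) is the universal property of the Kuranishi, or Teichm\"uller, family \cite[Chapters XI, XV]{ACG}. The Kodaira--Spencer map of this family, with values in $H^1(\E_v,T(-\sum u_j))$, is an isomorphism. It sends $\eta$ to the obstruction to a holomorphic admissible lift, so $\eta=0$ in (R). Then $Y$ is a holomorphic section of the bundle $T(-\sum u_j)$ of negative degree, and $Y=0$.

For general $d_j$ we adjoin to $v$ the coefficients of the polynomials $\kappa_j=\sum_{l=1}^{d_j}c_{jl}(z-u_j)^l$, $c_{j1}\neq0$, for those $j$ with $d_j>0$. Property (U) clearly persists. In (R) only the components of $Y$ along the $c_{jl}$ remain, and they vanish by (\ref{adm}).

We now describe the regluing. Take disjoint closed coordinate discs $D_1,\dots,D_M$ in $\E=\E_{v^0}$ containing no marked points. For $\zeta$ in a neighborhood of $D_i$ and small $r_i$, let
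\begin{equation}\label{xi}
\xi_i(\zeta,r_i)=\frac{Q_i(r_i)}{P_i(r_i)-\zeta}+\text{holomorphic},
\end{equation}
where $P_i,Q_i$ are holomorphic and $P_i(0)$ is interior to $D_i$. For $z$ near $\partial D_i$ define $\phi_i(z,r_i)$ by
$$\frac{\partial\phi_i}{\partial r_i}=\xi_i(\phi_i,r_i),\qquad\phi_i(z,0)=z.$$
Remove the interior of each $D_i$ from $\E$. In its place attach the domain of the $\zeta$-plane bounded by $\phi_i(\partial D_i,r_i)$, using the transition function $\zeta=\phi_i(z,r_i)$. For small $r=(r_1,\dots,r_M)$ we obtain a holomorphic family of marked surfaces with fiber $\E$ at $r=0$. By (U) it has a morphism $\Phi$ to the universal family. On the $j$-th new disc we write $\Phi$ as
$$z=Z_j(\zeta,r),\quad v=v(r),\qquad\text{where }Z_j(\zeta,0)=\zeta.$$

Outside the discs the family is a product, so it carries the vector fields $\partial_i=\partial/\partial r_i$, which preserve the marking. In the chart $(\zeta,r)$ of the $j$-th disc the $i$-th field reads $\partial_i+\delta_{ij}\xi_i\partial_\zeta$, so it extends meromorphically to the whole family. Its image under $\Phi$ is, for each $r$, an admissible field $Y_i$ along $\E_{v(r)}$. This field is holomorphic outside the discs, and at the point $z=Z_j(\zeta,r)$ of the $j$-th disc
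\begin{equation}\label{Y}
Y_i=\sum_l\partial_iv_l\,\frac{\partial}{\partial v_l}+\big(\partial_iZ_j+\delta_{ij}\,\xi_iZ_j'\big)\frac{\partial}{\partial z}.
\end{equation}

{\bf Proposition 2.1.} For each unmarked point $p\in\E_v$ there is a unique admissible field
$$X(p)=g(p)+f(p,z)\frac{\partial}{\partial z},\qquad g(p)=\sum_lg_l(p)\frac{\partial}{\partial v_l},$$
which is holomorphic outside $p$ and has $f(p,z)=\frac1{p-z}+O(1)$ at $z=p$. It depends holomorphically on $p$ and $v$, and so does the term $O(1)$.

{\bf Proof.} Uniqueness is (R). For existence, reglue one disc around $p$ with $\xi_1=1/(p-\zeta)$ and take $X(p)=Y_1$ at $r=0$. By (\ref{Y}), $f(p,z)=\frac1{p-z}+\partial_1Z_1(z,0)$ in this disc. Holomorphic dependence follows by applying (U) to the reglued family with $p$ and $v$ as additional parameters. $\Box$

\medskip
{\bf Remark 2.1.} By uniqueness, $X(p)$ is compatible with forgetting marked points and jets. Thus marking one more point $u$, with a 1-jet $c(z-u)$, leaves $f$ unchanged. By (\ref{adm}) it replaces $g(p)$ with
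\begin{equation}\label{add}
g(p)+f(p,u)\frac{\partial}{\partial u}-c\,f(p,u)_u\frac{\partial}{\partial c}.
\end{equation}
For a point without a jet the last term is absent.

\medskip
{\bf Remark 2.2.} For $\gen>1$ and $n=0$ write $G,F$ instead of $g,f$. The vector $G(p)$ has the holomorphic lifts $X(p)$ outside $p$ and $X(p)+\frac1{z-p}\partial_z$ near $p$. Its Kodaira--Spencer cocycle is therefore $\frac1{z-p}\partial_z$, whose residue pairing with a quadratic differential $\Theta(z)dz^2$ is $\Theta(p)$. Hence the $g_l(p)dp^2$ form the basis dual to $\partial/\partial v_l$. The same argument applies with marked points, so $G$ and $F$ are the objects denoted by these letters in \cite{O}.

\section{Gibbons--Tsarev systems}

Let $v$ and $p_1,\dots,p_M$ be functions of $r_1,\dots,r_M$.

\medskip
{\bf Definition 3.1} (\cite{OS}). A Gibbons--Tsarev system is a system
$$\partial_iv_l=\tilde g_l(p_i,v)\,\partial_iv_1,\quad\partial_ip_j=\tilde f(p_i,p_j,v)\,\partial_iv_1,\quad\partial_i\partial_jv_1=\tilde q(p_i,p_j,v)\,\partial_iv_1\partial_jv_1,$$
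where $i\neq j$, which is compatible for every $M$.

\medskip
We introduce additional unknowns $\nu_1,\dots,\nu_M$ and consider, with $g$ and $f$ from Proposition 2.1, the system
\begin{equation}\label{GT}
\partial_iv_l=\nu_i\,g_l(p_i),\qquad\partial_ip_j=\nu_i\,f(p_i,p_j),\qquad\partial_i\nu_j=2\nu_i\nu_j\,f(p_i,p_j)_{p_j},\qquad i\neq j.
\end{equation}
If $g_1\not\equiv0$, eliminating $\nu_i=\partial_iv_1/g_1(p_i)$ brings it to the form in Definition 3.1.

\medskip
{\bf Proposition 3.1.} Let $P_i(r_i),Q_i(r_i)$, $i=1,\dots,M$, be arbitrary holomorphic germs such that the $P_i(0)$ are distinct unmarked points of $\E_{v^0}$. Near $r=0$ the system (\ref{GT}) has a unique holomorphic solution with $v(0)=v^0$ and with $p_i=P_i$, $\nu_i=Q_i$ on the $r_i$-axis. In particular, (\ref{GT}) is compatible.

{\bf Proof.} Reglue small discs around the points $P_i(0)$ using any functions of the form (\ref{xi}), and put
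\begin{equation}\label{sol}
p_i=Z_i(P_i(r_i),r),\qquad\nu_i=Q_i(r_i)\,Z_i'(P_i(r_i),r)^2.
\end{equation}
By (\ref{Y}), the only singularity of $Y_i$ is $\frac{\nu_i}{p_i-z}\partial_z$. Hence $Y_i=\nu_iX(p_i)$ by (R). The $v$-components of this equality are the first equations of (\ref{GT}). Its $z$-component in the $j$-th disc, $j\neq i$, and the $\zeta$-derivative of this component are
$$\partial_iZ_j=\nu_if(p_i,Z_j),\qquad\partial_iZ_j'=\nu_i\,f(p_i,z)_z\big|_{z=Z_j}\,Z_j'.$$
Put $\zeta=P_j(r_j)$. Since $P_j$ and $Q_j$ do not depend on $r_i$, we get the other two equations of (\ref{GT}). Thus every regluing gives a solution.

To obtain the prescribed values on the axes, let $V_i(r_i)$ solve the ordinary differential equation $dV_i/dr_i=Q_i\,g(P_i,V_i)$, $V_i(0)=v^0$, and choose
$$\xi_i(\zeta,r_i)=Q_i(r_i)\,f\big(P_i(r_i),\zeta,V_i(r_i)\big).$$
Over the $r_i$-axis only the disc $D_i$ is reglued. The fields $Q_iX(P_i)$ lift $d/dr_i$ to the family $\{\E_{V_i(r_i)}\}$. Their flow maps the exterior of $D_i$ into $\E_{V_i(r_i)}$, preserves the marking by (\ref{adm}), and equals $\phi_i$ near $\partial D_i$. It therefore extends to the new disc by $z=\zeta$. The resulting map is the identity at $r_i=0$, so it is a morphism of families for small $r_i$, and by (U) it coincides with $\Phi$. Thus $Z_i=\zeta$ on the axis, and (\ref{sol}) gives $p_i=P_i$, $\nu_i=Q_i$ there.

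The solution is unique because (\ref{GT}) expresses every Taylor coefficient that is not prescribed through coefficients of lower order. Finally, the compatibility conditions state that $\partial_i\partial_j=\partial_j\partial_i$ on $v_l,p_k,\nu_k$ for distinct $i,j,k$. Computed by means of (\ref{GT}), they are relations among the values of the unknowns. They hold identically, because these values can be chosen arbitrarily at $r=0$. $\Box$

\medskip
{\bf Proposition 3.2.} As vector fields in $(z,v)$, the $X(p)$ satisfy
\begin{equation}\label{comm}
\begin{split}
[X(p_1),X(p_2)]={}&f(p_2,p_1)X'(p_1)-f(p_1,p_2)X'(p_2)\\
&+2f(p_2,p_1)_{p_1}X(p_1)-2f(p_1,p_2)_{p_2}X(p_2).
\end{split}
\end{equation}

{\bf Proof.} Take $M=3$ and any function $\varphi(z,v)$. By (\ref{GT}), $\partial_2\varphi(p_3,v)=\nu_2X(p_2)\varphi$ and
$$\partial_1\partial_2\varphi(p_3,v)=\nu_1\nu_2\Big(X(p_1)X(p_2)+f(p_1,p_2)X'(p_2)+2f(p_1,p_2)_{p_2}X(p_2)\Big)\varphi,$$
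with the right-hand sides evaluated at $z=p_3$. By Proposition 3.1 this expression is symmetric in the indices $1,2$. $\Box$

\medskip
The $v$- and $z$-components of (\ref{comm}) are the two relations that define a GT structure in \cite[Definition 3.1]{O}. For $\gen>1$ they give the first three identities of \cite[Proposition 2.2]{O}.

\section{Variations of Abelian integrals}

From now on the marked points are the punctures $u_1,\dots,u_n$, with jets of orders $d_j$, and points $w_1,\dots,w_m$, $m\geq1$, without jets. Fix constants $s_k$ with $s_1+\dots+s_m=1$. The requirement $2\gen-2+n+m>0$ can always be met by adding points $w_k$ with $s_k=0$.

Choose canonical cycles $a_\alpha,b_\alpha$ and paths from $w_1$ to the other $w_k$, all avoiding the punctures. An Abelian integral is a multivalued primitive $h$ of a meromorphic differential, with a chosen branch at $w_1$. Continuation along the paths defines the values $h(w_k)$. We call $h$ \textit{normalized} if
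\begin{equation}\label{norm}
\sum_{k=1}^ms_k\,h(w_k)=0.
\end{equation}
Recall that a meromorphic differential is uniquely determined by its principal parts and $a$-periods. These can be prescribed arbitrarily provided the residues add up to zero, and the differential depends holomorphically on these data and on the moduli. Since $\sum s_k=1$, the same holds for normalized Abelian integrals.

\medskip
{\bf Definition 4.1.} A \textit{potential} is a normalized Abelian integral $h(z,v)$ which is holomorphic outside the punctures, has the form
\begin{equation}\label{sing}
h=e_{j0}\ln\kappa_j+\sum_{l=1}^{d_j}e_{jl}\,\kappa_j^{-l}+\text{holomorphic}
\end{equation}
near each $u_j$, and whose coefficients $e_{jl}$ and $a$-periods do not depend on $v$.

\medskip
On each $\E_v$ the differentials of the potentials are exactly the meromorphic differentials with poles only at the $u_j$, of orders at most $d_j+1$.

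For an unmarked point $p$, let $\lambda(p,z)$ be the normalized Abelian integral in $z$ with zero $a$-periods whose only singularity is $\frac1{p-z}+O(1)$ at $z=p$.

\medskip
{\bf Proposition 4.1.} Every potential satisfies $X(p)h=h'(p)\lambda(p,z)$, that is,
\begin{equation}\label{loew}
g(p)(h(z))=\lambda(p,z)h'(p)-f(p,z)h'(z).
\end{equation}

{\bf Proof.} Continuation along a loop adds to $h$ a period $\Pi(v)$, and therefore adds to $X(p)h$ the constant $g(p)(\Pi)$. This constant is zero for the $a$-cycles and for small loops around the punctures. By (\ref{adm}),
$$X(p)\ln\kappa_j=O(\kappa_j^{d_j}),\qquad X(p)\kappa_j^{-l}=O(\kappa_j^{d_j-l}),$$
so (\ref{sing}) shows that $X(p)h$ is holomorphic at the punctures. Thus $X(p)h$ is an Abelian integral with zero $a$-periods whose only singularity is $\frac{h'(p)}{p-z}$. Since $X(p)$ is tangent to the sections $z=w_k$,
$$\sum_ks_k\,(X(p)h)(w_k)=g(p)\Big(\sum_ks_k\,h(w_k)\Big)=0.$$
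So $X(p)h$ is normalized, and by uniqueness it equals $h'(p)\lambda(p,z)$. $\Box$

\medskip
The rest of this section consists of special cases of (\ref{loew}) and is not used in the proof of integrability.

\medskip
{\bf Proposition 4.2.} The function $\lambda$ satisfies
\begin{equation}\label{enh}
\Big(g(p_1)+f(p_1,p_2)\frac{\partial}{\partial p_2}+f(p_1,p_3)\frac{\partial}{\partial p_3}+f(p_1,p_2)_{p_2}\Big)\lambda(p_2,p_3)=\lambda(p_1,p_3)\,\lambda(p_2,p_1)_{p_1}.
\end{equation}

{\bf Proof.} Make $p_2$ a new puncture with the 1-jet $c(z-p_2)$. Then $h=\lambda(p_2,z)/c$ is a potential. Apply (\ref{loew}) with $p=p_1$, $z=p_3$, and use (\ref{add}). $\Box$

\medskip
For explicit formulas we recall some standard notation \cite{Fay}. Let $\omega_\alpha(z)dz$ be the holomorphic differentials dual to the $a$-cycles, $q_\alpha$ their primitives and $B_{\alpha\beta}$ their $b$-periods. The prime form $E(x,y)=(x-y)(1+O((x-y)^2))$ is antisymmetric. The Bergman kernel $(\ln E(p,z))_{pz}\,dz$ has zero $a$-periods, has $b$-periods $2\pi i\,\omega_\beta(p)$, and its only principal part is $dz/(p-z)^2$. Hence
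\begin{equation}\label{lam}
\lambda(p,z)=\frac{E(p,z)_p}{E(p,z)}-\sum_ks_k\frac{E(p,w_k)_p}{E(p,w_k)}.
\end{equation}
The potentials of the first and third kinds are spanned by
\begin{equation}\label{pot}
q_\alpha(z)-\sum_ks_k\,q_\alpha(w_k),\qquad\ln\frac{E(z,u_j)}{E(z,u_1)}-\sum_ks_k\ln\frac{E(w_k,u_j)}{E(w_k,u_1)}.
\end{equation}
In the language of \cite{O}, relations (\ref{comm}) and (\ref{enh}) say that $g,f,\lambda$ form an enhanced GT structure, and (\ref{loew}) says that the functions (\ref{pot}) belong to its space of potentials. Together with (\ref{lam}) and Remarks 2.1 and 2.2, this is \cite[Proposition 7.1]{O}. The next statement gives the last three identities of \cite[Proposition 2.2]{O}.

\medskip
{\bf Proposition 4.3.} Let $\gen>1$, and put
$$\nabla=G(p)+F(p,x)\partial_x+F(p,y)\partial_y,\qquad\Lambda(x,y)=\partial_p\ln\frac{E(p,x)}{E(p,y)}.$$
Then
\begin{equation}\label{var}
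\begin{gathered}
\nabla\int_y^x\omega_\alpha=\omega_\alpha(p)\Lambda(x,y),\qquad G(p)(B_{\alpha\beta})=2\pi i\,\omega_\alpha(p)\omega_\beta(p),\\
\nabla\ln E(x,y)=\tfrac12\big(F(p,x)_x+F(p,y)_y-\Lambda(x,y)^2\big).
\end{gathered}
\end{equation}

{\bf Proof.} Take $m=1$ and $w_1=y$, so that $\lambda(p,x)=\Lambda(x,y)$. By Remark 2.1 the first identity is (\ref{loew}) for the first potential in (\ref{pot}). Its $b_\beta$-period in $x$ is the second identity. Now put $K(x,y)=\nabla\ln E(x,y)$. This function is symmetric, and the expansion of $E$ gives $K(x,x)=F(p,x)_x$. For the second potential in (\ref{pot}), equation (\ref{loew}) reads
$$K(x,u_2)-K(x,u_1)-K(y,u_2)+K(y,u_1)=\Lambda(u_2,u_1)\Lambda(x,y).$$
Setting $u_2=x$ and $u_1=y$ we obtain the third identity. $\Box$

\medskip
{\bf Example 4.1.} Let $\gen=0$, $m=1$, $w_1=\infty$, and place two punctures at $0$ and $1$. Uniqueness in Proposition 2.1 gives $f(p,z)=\frac{z(z-1)}{(p-z)p(p-1)}$, and $\lambda(p,z)=\frac1{p-z}$.

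\medskip
{\bf Example 4.2.} Let $\E=\C/(\Z+\tau\Z)$, $m=1$, $w_1=0$. Let $\rho$ be the logarithmic derivative of the theta function vanishing at $0$. Then $\lambda(p,z)=\rho(p-z)-\rho(p)$. Equation (\ref{loew}) for $h=z$ gives $f=\lambda$, and taking $b$-periods gives $g(p)(\tau)=2\pi i$. The formulas of \cite{O} use the branch at $z=\tau$ instead of $z=0$, which replaces $h$ and $\lambda$ by $z-\tau$ and $\lambda-2\pi i$.

\section{The universal Whitham hierarchy}

Let $h_1,\dots,h_N$ be a basis of the space of potentials. The universal Whitham hierarchy consists of the compatibility conditions of (\ref{psi}). These are the following equations for $v(t)$, which must hold identically in $z$:
\begin{equation}\label{wh}
h_A'\Big(\frac{\partial h_C}{\partial t_B}-\frac{\partial h_B}{\partial t_C}\Big)+h_B'\Big(\frac{\partial h_A}{\partial t_C}-\frac{\partial h_C}{\partial t_A}\Big)+h_C'\Big(\frac{\partial h_B}{\partial t_A}-\frac{\partial h_A}{\partial t_B}\Big)=0.
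\end{equation}
Here $h_A=h_A(z,v(t))$ and the time derivatives are taken at fixed $z$. We assume $N\geq3$, since otherwise there are no equations. The orders $d_j$ are arbitrary, so every equation of the full hierarchy is included.

Consider diagonal systems
\begin{equation}\label{diag}
\frac{\partial r_i}{\partial t_A}=\mu_A^i(r)\frac{\partial r_i}{\partial t_1},\qquad i=1,\dots,M,\quad A=2,\dots,N,
\end{equation}
with $\mu_A^i\neq\mu_A^j$ for $i\neq j$, and put $\Gamma_{ij}=\partial_i\mu_A^j/(\mu_A^i-\mu_A^j)$. Recall \cite{Ts} that these systems commute if $\Gamma_{ij}$ does not depend on $A$. They are called semi-Hamiltonian if $\partial_k\Gamma_{ij}=\partial_i\Gamma_{kj}$ for distinct $i,j,k$.

\medskip
{\bf Definition 5.1} (\cite{FK,OS}). A hydrodynamic reduction consists of commuting semi-Hamiltonian systems (\ref{diag}) and a map $v(r)$ which takes every solution of (\ref{diag}) to a solution of the hierarchy. The hierarchy is integrable by hydrodynamic reductions if, for every $M$, it has a family of reductions parametrized by the generic solutions of a Gibbons--Tsarev system. Up to changes $r_i\mapsto\tilde r_i(r_i)$, this family must depend on $M$ arbitrary functions of one variable.

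\medskip
{\bf Proposition 5.1.} Every solution of (\ref{GT}) with generic $p_i(0)$ and with $\nu_i(0)\neq0$ defines a hydrodynamic reduction of (\ref{wh}), with
$$\mu_A^i=\frac{h_A'(p_i)}{h_1'(p_i)}.$$

{\bf Proof.} For $A>1$ the function $h_A'/h_1'$ is not constant on $\E_v$, so the $\mu_A^i$ are finite and distinct for generic $p_i$. Put $H_A^j=\sqrt{\nu_j}\,h_A'(p_j)$. For $i\neq j$, the system (\ref{GT}) and Proposition 4.1 give
$$\partial_iH_A^j=\nu_i\sqrt{\nu_j}\;\partial_z\big(X(p_i)h_A\big)\Big|_{z=p_j}=\beta_{ij}H_A^i,\qquad\beta_{ij}=\sqrt{\nu_i}\sqrt{\nu_j}\,\lambda(p_i,p_j)_{p_j}.$$
Since $\mu_A^j=H_A^j/H_1^j$ and $\beta_{ij}$ does not depend on $A$,
$$\partial_i\mu_A^j=\beta_{ij}\frac{H_1^i}{H_1^j}\,(\mu_A^i-\mu_A^j),\qquad\text{that is,}\qquad\Gamma_{ij}=\partial_i\ln H_1^j.$$
So the systems (\ref{diag}) commute and are semi-Hamiltonian.

Now let $r(t)$ solve (\ref{diag}) and put $\sigma_i=\frac{\nu_i}{h_1'(p_i)}\frac{\partial r_i}{\partial t_1}$. Then $\partial v/\partial t_B=\sum_i\sigma_ih_B'(p_i)g(p_i)$, and (\ref{loew}) gives
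$$\frac{\partial h_C}{\partial t_B}=\sum_i\sigma_i\,h_B'(p_i)h_C'(p_i)\lambda(p_i,z)-\chi_B\,h_C'(z),\qquad\chi_B=\sum_i\sigma_i\,h_B'(p_i)f(p_i,z).$$
The first term is symmetric in $B,C$ and drops out of (\ref{wh}). The second contributes, up to sign, the determinant with one row $(\chi_A,\chi_B,\chi_C)$ and two rows $(h_A',h_B',h_C')$, which is zero. $\Box$

\medskip
{\bf Proposition 5.2.} For every genus, every number of punctures and all orders of poles, the universal Whitham hierarchy is integrable by hydrodynamic reductions. Its Gibbons--Tsarev system is (\ref{GT}).

{\bf Proof.} If $g(p)$ were zero, (\ref{loew}) would make all the $h_A'(z)$ proportional. So we may number the fields in such a way that $g_1\not\equiv0$. By Proposition 3.1, (\ref{GT}) is then a Gibbons--Tsarev system, and its solutions depend on $2M$ arbitrary functions $P_i,Q_i$. By Proposition 5.1 the generic solutions define reductions. A reduction determines its solution locally, since $p_i$ is recovered from $v$ and $\mu_2^i$, and $\nu_i$ from $\partial_iv$. The changes $r_i\mapsto\tilde r_i(r_i)$ are used up by making $Q_i=1$, which leaves the $M$ arbitrary functions $P_i$. $\Box$

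\medskip
{\bf Remark 5.1.} The regluing does not touch neighborhoods of the punctures, and $f$ does not depend on the jets. Hence, once full local coordinates $\kappa_j$ are chosen on $\E_{v^0}$, a single regluing gives a reduction for all orders $d_j$ at once.

\medskip
{\bf Remark 5.2.} In \cite{O} the higher times are introduced by colliding punctures. This leads to the same hierarchy. Let $z=\gamma(\kappa)$ be the function inverse to $\kappa_j$, and place simple punctures at $\gamma(0),\gamma(\epsilon),\dots,\gamma(d_j\epsilon)$. The fields used in \cite{O} are the difference quotients of these points, which tend to the coordinates $\gamma^{(l)}(0)$ of our jet as $\epsilon\to0$. The difference quotients of the potentials of the third kind tend to potentials with singular parts $\partial_\kappa^l\ln(\kappa_j-\kappa)|_{\kappa=0}=-(l-1)!\,\kappa_j^{-l}$, as in Definition 4.1.

\end{document}
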